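\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\gz}{{\mathfrak z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\str}{\mathop{\rm str}}
\newcommand{\AutT}{\mathrm{Aut}_{\mathrm T}}
\renewcommand{\d}{\partial}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}{\noindent{\it Proof.}\enspace}
\newcommand{\qed}{\hfill$\square$\medbreak}
\newcommand{\subs}[1]{\refstepcounter{subsection}\medskip\noindent
  {\it\thesubsection.\ #1.}\ \ignorespaces}
\newcommand{\subsempty}{\refstepcounter{subsection}\medskip\noindent
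  {\it\thesubsection.}\ \ignorespaces}

\title{Strong Morse functions on manifolds with boundary. Rulings, normal forms and the exact classification of cellular differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pushkar classified the cellular differentials of strong Morse functions on manifolds with boundary up to a weak equivalence. We classify them up to a much finer equivalence, by a finite list of normal forms whose indexing set does not depend on the field. We prove that this is the exact classification whenever the exact classes are finite in number. We also show that in general there is no field-independent exact normal form with free parameters: over finite fields, the numbers of exact classes in weak classes generate the point counts of all varieties defined over the integers.
\end{abstract}

\section*{Introduction}

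\subsempty
Let $F$ be a strong Morse function on a compact manifold $M$ with boundary, and let $\E$ be a field. Pushkar \cite{P} attaches to $F$ a chain complex over $\E$ with an ordered basis $A$. A subset $B\subset A$ spans the complex of $F|_{\d M}$, and a subset $C\subset B$ marks the outward critical points. The differential lies in a space $\D_{A,B,C}$ and is defined up to an upper triangular change of basis preserving the subcomplex. We call the resulting classes \emph{exact}.

There may be infinitely many exact classes. The main theorem of \cite{P} therefore deals with a \emph{weak} equivalence. It states that there are finitely many weak classes, and that each contains exactly one direct sum of differentials from an explicit list. Much is lost in this passage. The weak class does not even determine the homology of the initial subcomplexes, which model the sublevel sets of~$F$ (see Sec.~\ref{examples}).

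\subs{Fine equivalence}
We introduce a \emph{fine} equivalence lying between the exact and the weak ones. Its classes are indexed by combinatorial objects called rulings, the same for all fields. Each class has a normal form, and the indecomposable summands of this form are the components of a graph read off from the ruling. A basis of $N$ elements gives at most $N!$ weak classes, while a single weak class can contain $2^{N^2/32}$ fine classes or more.

Our main result (Theorem~\ref{main}) says that nothing is lost now unless a loss is unavoidable. \emph{Over an infinite field, if $\D_{A,B,C}$, or just one weak class in it, consists of finitely many exact classes, then these are the fine classes.} The theorem also gives a finite test for this situation.

\subs{Infinitely many classes}
In the remaining case one would like to have a finite, field-independent list of exact normal forms with free parameters. The number of exact classes in a weak class over $\F_q$ would then be a polynomial in~$q$. We show that this is false. By Theorem~\ref{universal}, the number of solutions in $\F_q$ of any system of integer polynomial equations is a linear combination of such numbers, with coefficients rational in~$q$.

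Like the main theorem of \cite{P}, both results concern the algebraic space $\D_{A,B,C}$. We do not discuss which differentials come from functions on a given manifold.

\subs{Previous results}
We rely on Barannikov's normal form \cite{B}. Its behaviour under a transposition of neighbouring elements is known, see \cite{B,CEM}. Our rulings are a variant of the normal rulings of Chekanov--Pushkar \cite{CP} and Fuchs \cite{F}. The partition by rulings follows the method of Deodhar \cite{D} and Curtis \cite{C} for intersections of Schubert cells, and of Henry--Rutherford \cite{HR} for augmentation varieties. Thus parts (1) and (2) of Theorem~\ref{main} adapt a known method to pairs of complexes. To our knowledge, part (3) and Theorem~\ref{universal} are new.

For finiteness results in related problems see \cite{MWZ} (tuples of flags) and \cite{EH} (morphisms of persistence modules). The form of Theorem~\ref{universal}, and its reduction to configurations of points and lines, follow Mn\"ev \cite{M} and Belkale--Brosnan \cite{BB}. Non-polynomial numbers of conjugacy classes in pattern groups were found in \cite{HP}. The calculus of linear combinations of planar graphs used in Sec.~\ref{uncross} is that of \cite{MR}.

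\section{Pairs of complexes and their equivalences}

In this section we recall the definitions of \cite{P}.

\subs{$M$-differentials and pairings}
Let $A$ be a finite graded set with a linear order $\prec$, and let $\E(A)$ be the graded vector space with basis~$A$. We write $\la v,a\ra$ for the coefficient of $a\in A$ in a vector~$v$, and $\la v\ra$ for the line spanned by~$v$. All automorphisms below have degree~$0$.

An \emph{$M$-differential} is an operator $\d$ of degree $-1$ with $\d^2=0$, such that $\la\d a,a'\ra\ne0$ implies $a'\prec a$. A \emph{pairing} is a collection $\pi$ of disjoint pairs $a'\prec a$ with $\deg a=\deg a'+1$. The elements of a pair are \emph{partners}. The \emph{elementary} differential $\d_\pi$ sends the upper element of each pair to the lower one, and all other basis elements to zero.

\begin{theorem}[\cite{B}]\label{bar}
Every $M$-differential is conjugate by an upper triangular automorphism to $\d_\pi$ for exactly one pairing $\pi$.
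\end{theorem}

We call $\pi$ the pairing of $\d$. If $a'\prec a$ are neighbours, then upper triangular conjugation multiplies $\la\d a,a'\ra$ by a nonzero number. Hence for neighbours
\begin{equation}\label{nb}
\la\d a,a'\ra\ne0\quad\Longleftrightarrow\quad\{a',a\}\in\pi.
\end{equation}

\subs{The space $\D_{A,B,C}$}
Let $A\supset B\supset C$, and suppose that every $c\in C$ is immediately followed by an element $c_+\in A\setminus B$. The space $\D_{A,B,C}$ consists of the $M$-differentials which preserve $\E(B)$ and satisfy $\la\d c_+,c\ra\ne0$ for all $c\in C$. The group $\AutT(A,B)$ of upper triangular automorphisms preserving $\E(B)$ acts on it by conjugation. The orbits are the \emph{exact classes}.

Two differentials are \emph{weakly equivalent} if they are conjugate by an automorphism which preserves $\E(B)$ and is upper triangular on $\E(B)$ and on $\E(A)/\E(B)$. Let $\prec_0$ be the order which agrees with $\prec$ on $B$ and on $A\setminus B$, and places $B$ below $A\setminus B$. The automorphisms just described are precisely those upper triangular for $\prec_0$. So two differentials are weakly equivalent if and only if they have the same pairing with respect to~$\prec_0$.

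\section{Rulings. Formulation of the results}

\subs{A chain of orders}
Start with $\prec_0$. Move the greatest element of $B$ upwards, one place at a time, until it has passed all elements of $A\setminus B$ which precede it in~$\prec$. Do the same with the next greatest element of $B$, and so on. We obtain orders
$$
\prec_0,\ \prec_1,\ \dots,\ \prec_K,
$$
the last of which is $\prec$. At \emph{step} $k$ an element $b_k\in B$ passes its upper neighbour $x_k\in A\setminus B$. No two elements pass each other twice. Therefore every $\d\in\D_{A,B,C}$ is an $M$-differential for each of these orders.

\subs{Completion}
It is convenient to make all complexes acyclic. Let $\pi$ be a pairing of $(A,\prec_0)$ with unpaired elements $h_1\prec_0\dots\prec_0h_m$. Form $\widehat A$ by adding elements $\hat h_1,\dots,\hat h_m$ with $\deg\hat h_i=\deg h_i+1$. In each order $\prec_k$ they are placed above $A$, in the order of their indices. Let $\hat\pi$ consist of $\pi$ and the pairs $\{h_i,\hat h_i\}$.

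Suppose that $\d\in\D_{A,B,C}$ has $\prec_0$-pairing $\pi$. A \emph{completion} of $\d$ is an $M$-differential $\hat\d$ on $\E(\widehat A)$ which extends $\d$ and has $\prec_0$-pairing $\hat\pi$.

\begin{lemma}\label{completion}
A completion exists. Any two completions of $\d$ are conjugate by an upper triangular automorphism which is the identity on $\E(A)$.
\end{lemma}

The proof is given in Sec.~\ref{prcompl}. An element of $\AutT(A,B)$ extends by the identity to $\AutT(\widehat A,B)$, and an element of the latter group restricts to $\E(A)$. Hence two differentials in a weak class are exactly equivalent if and only if their completions are.

\subs{Fine equivalence}
Denote by $\pi_k(\d)$ the pairing of $\hat\d$ with respect to $\prec_k$. We call $\d,\d'\in\D_{A,B,C}$ \emph{finely equivalent} if they are weakly equivalent and $\pi_k(\d)=\pi_k(\d')$ for all~$k$.

Exact equivalence implies fine equivalence, so the fine class is an invariant of a strong Morse function $F$. It determines the weak class. It also determines the pairing of $\d$ for the order $\prec$, that is, the barcode of the sublevel sets of $F$ on $M$.

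\subs{Rulings}
Consider a pairing without unpaired elements, and two neighbours of the same degree. Read the ordered set upwards starting just above them, and after reaching the top continue from the bottom. The neighbour whose partner is met first is said to \emph{lead}.

A \emph{ruling} $\rho$ of $(A,B,C)$ consists of a pairing $\pi$ of $(A,\prec_0)$ and pairings $\pi_k$ of $(\widehat A,\prec_k)$, $0\le k\le K$, with the following properties. First, $\pi_0=\hat\pi$, and $\{c,c_+\}\in\pi_K$ for every $c\in C$. Second, each step $k$ is of one of four kinds.
\begin{enumerate}
\item A \emph{neutral step}: $\deg b_k\ne\deg x_k$, $\{b_k,x_k\}\notin\pi_{k-1}$, and $\pi_k=\pi_{k-1}$.
\item A \emph{return}: the degrees are equal, $b_k$ leads in $\pi_{k-1}$, and $\pi_k=\pi_{k-1}$.
\item A \emph{departure}: the degrees are equal, $x_k$ leads in $\pi_{k-1}$, and $\pi_k=\pi_{k-1}$.
\item A \emph{switch}: the degrees are equal, $x_k$ leads in $\pi_{k-1}$, and $\pi_k$ is obtained from $\pi_{k-1}$ by exchanging the partners of $b_k$ and $x_k$.
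\end{enumerate}
The names of the last three kinds are as in \cite{HR}. The graph $\Gamma_\rho$ has vertex set~$A$. Its edges are the pairs of $\pi$ and the pairs $\{b_k,x_k\}$ at the switches.

\subs{Normal forms}\label{nf}
If $\deg b_k=\deg x_k$, let $u_k(t)$ be the automorphism which sends $x_k$ to $x_k+tb_k$ and fixes the other basis elements. Given a ruling $\rho$, put $\delta_0=\d_{\hat\pi}$. At a neutral step or a return put $\delta_k=\delta_{k-1}$.

At the other steps there is exactly one $t_k\in\E$ for which $u_k(t_k)\delta_{k-1}u_k(t_k)^{-1}$ has $\prec_k$-pairing $\pi_{k-1}$ (see Sec.~\ref{part1}). We define $\delta_k$ by conjugating $\delta_{k-1}$ by $u_k(t_k)$ at a departure, and by $u_k(t_k+1)$ at a switch. The \emph{normal form} $\d_\rho$ is the restriction of $\delta_K$ to $\E(A)$.

Let $z_k(\rho)$ be the dimension of the space of degree $0$ operators which commute with $\delta_K$ and are upper triangular for both $\prec_0$ and $\prec_k$.

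\subs{Main Theorem}
A direct sum decomposition of a differential means, as in \cite{P}, a partition of $A$ into subsets spanning subcomplexes.

\begin{theorem}\label{main}
$(1)$ Over any field, the map $\d\mapsto(\pi_0(\d),\dots,\pi_K(\d))$ induces a bijection from the fine classes in $\D_{A,B,C}$ onto the finite set of rulings of $(A,B,C)$. Every differential is finely equivalent to exactly one normal form~$\d_\rho$.

$(2)$ The indecomposable summands of $\d_\rho$ are spanned by the components of~$\Gamma_\rho$. Every direct summand of any differential in the same fine class is spanned by a union of these components.

$(3)$ Let $\E$ be infinite. Let $\mathcal X$ be the whole of $\D_{A,B,C}$, or a weak class, or the part of a weak class on which $\pi_K$ has a given value. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\mathcal X$ consists of finitely many exact classes;
\item[\rm(b)] every fine class in $\mathcal X$ is a single exact class;
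\item[\rm(c)] for every ruling $\rho$ with $\d_\rho\in\mathcal X$, the difference $z_0(\rho)-z_K(\rho)$ equals the total number of switches and returns of $\rho$.
\end{enumerate}
\end{theorem}

\subs{Examples}\label{examples}
Let $A=\{b\prec x\prec b'\prec x'\}$ with degrees $0,1,1,2$, and let $B=\{b,b'\}$, $C=\varnothing$. The differentials
$$
\d b'=b,\qquad \d x=\varepsilon b,\qquad \d x'=x-\varepsilon b'
$$
with $\varepsilon=0$ and $\varepsilon=1$ are weakly equivalent. The initial subcomplex spanned by $b,x$ is acyclic only for the second one. Here $K=1$, and the two differentials correspond to a departure and a switch.

Now let $A$ consist, from the bottom up, of $n$ elements of degree $0$ outside $B$, then $n$ elements of degree $0$ forming $B$, and then $2n$ elements of degree $1$. Let $C=\varnothing$. Thus $N=\#A=4n$ and $K=n^2$. A pairing without unpaired elements is a permutation of $2n$ letters, and we take for $\pi$ the order reversing one. A departure removes one inversion, a return adds one, and a switch preserves the permutation. So there are no more returns than departures. Hence, as a ruling is built step by step, one always has a free choice between a departure and a switch at least $n^2/2$ times. This weak class therefore contains at least $2^{n^2/2}=2^{N^2/32}$ fine classes.

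On the other hand, there are at most $2^{N^2/4}$ $M$-differentials over $\F_2$ on any basis of $N$ elements. Up to the constant in the exponent, no classification whose list of classes is the same for all fields can have more classes than ours.

\subs{Counting exact classes}
A triple $(A,B,C)$ and a pairing of $(A,\prec_0)$ define a weak class (possibly empty) over every field. Its \emph{counting function} assigns to a prime power $q$ the number of exact classes in this weak class over $\F_q$. Let $\Lambda\subset\Q(q)$ be the ring of rational functions without poles at prime powers.

\begin{theorem}\label{universal}
For any finite system of polynomial equations with integer coefficients, the number of its solutions in $\F_q$, as a function of the prime power~$q$, is a finite $\Lambda$-linear combination of counting functions of weak classes. It suffices to use triples with degrees $0,1,2$ and $A\setminus B=\{c_+:c\in C\}$.
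\end{theorem}

In Morse theory the last condition means that there are no interior critical points.

\begin{corollary}
There is a weak class whose counting function is not a polynomial, and does not become one after $q$ is split into residue classes modulo any fixed integer.
\end{corollary}

\pr Otherwise, for some $m$, the number of roots of $x^3=2$ in $\F_p$ would be a rational function of the prime $p\equiv1\pmod{3m}$. The number $\sqrt[3]2$ lies in no cyclotomic field. By Chebotarev's theorem this rational function would take each of the values $0$ and $3$ infinitely often.\qed

In particular, the exact classes in this weak class cannot be listed without repetition, uniformly in $\E$, by finitely many families with parameter spaces $\E^i\times(\E^*)^j$. We do not decide whether the total number of exact classes in $\D_{A,B,C}$ can also fail to be a polynomial.

\section{On completions and transpositions}

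\subs{Proof of Lemma~\ref{completion}}\label{prcompl}
Write $\d=g\d_\pi g^{-1}$ with $g$ upper triangular for $\prec_0$, and extend $g$ by the identity. Then $g\d_{\hat\pi}g^{-1}$ is a completion.

Let $H_i\subset H_*(\E(A),\d)$ consist of the classes of cycles in the span of the elements $a\preceq_0h_i$. For any completion $\hat\d$, the classes of $\hat\d\hat h_1,\dots,\hat\d\hat h_i$ form a basis of $H_i$. Indeed, this holds for $\d_{\hat\pi}$ and is preserved by $\prec_0$-upper triangular conjugation. So any other completion $\hat\d'$ satisfies
$$
\hat\d'\hat h_i=\hat\d\Bigl(\sum_{j\le i}\lambda_{ji}\hat h_j+v_i\Bigr),
\qquad \lambda_{ii}\ne0,\quad v_i\in\E(A),
$$
with a homogeneous vector in the brackets. Sending $\hat h_i$ to this vector gives the required automorphism.\qed

\subs{The special line}
Let $\d$ be an acyclic $M$-differential, and suppose that the basis elements in positions $i$ and $i+1$ have equal degrees. Delete the $i$-th term from the coordinate flag $V_1\subset V_2\subset\cdots$. We call the result the \emph{partial flag}, and put $P=V_{i+1}/V_{i-1}$. Every line in $P$ completes the partial flag to a full flag of subcomplexes. By Theorem~\ref{bar} it defines a pairing of the positions $1,2,\dots$

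\begin{lemma}\label{special}
There is exactly one line $\sigma(\d)\subset P$ for which position $i$ leads. All other lines define one and the same pairing. It is obtained from the pairing of $\sigma(\d)$ by interchanging the positions $i$ and $i+1$.
\end{lemma}

\pr We may assume that $\d$ is elementary. Let $a$ be the leading one of the two basis elements and $a'$ the other one, and denote partners by a star. If the two partners lie on the same side of $a,a'$, then $a^*\prec a'^*$. In this case put $\xi a'=a$ and $\xi a'^*=a^*$. Otherwise $a^*$ lies above and $a'^*$ lies below, and we put only $\xi a'=a$. Let $\xi$ vanish on the remaining basis elements.

In both cases $\xi$ commutes with $\d$ and preserves the partial flag. The automorphisms $1+t\xi$ act transitively on the lines in $P$ different from $\la a\ra$. So all these lines define the same pairing as $\la a'\ra$. The pairings of $\la a\ra$ and $\la a'\ra$ are read off from the given basis, with $a$ or $a'$ in position $i$ respectively. Hence $\sigma(\d)=\la a\ra$.\qed

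We call $\sigma(\d)$ the \emph{special line}. Its characterization shows that
\begin{equation}\label{natural}
\sigma(g\d g^{-1})=g\,\sigma(\d)
\end{equation}
for every automorphism $g$ preserving the partial flag.

\subs{One step of the chain}
Fix $\pi$ and work in $\E(\widehat A)$. Let $\gb_k$ and $\gn_k$ consist of the degree $0$ operators which are, respectively, upper triangular and strictly upper triangular for $\prec_k$. Put $\ga_k=\gb_0\cap\gb_k$, and let $G_k$ be the group of units of this algebra. Let $\N_k$ be the set of acyclic differentials which are $M$-differentials for both $\prec_0$ and $\prec_k$. Since no two elements pass each other twice,
$$
\ga_k=\{g\in\ga_{k-1}:\la gx_k,b_k\ra=0\},\qquad
\N_k=\{\d\in\N_{k-1}:\la\d x_k,b_k\ra=0\}.
$$
Thus $G_0\supset\dots\supset G_K=\AutT(\widehat A,B)$. The pairings $\pi_0(\d),\dots,\pi_k(\d)$ are defined on $\N_k$ and are $G_k$-invariant.

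\begin{lemma}\label{step}
Let $\d\in\N_{k-1}$. Then $\d\in\N_k$ if and only if $\{b_k,x_k\}\notin\pi_{k-1}(\d)$. Suppose that this holds. If $\deg b_k\ne\deg x_k$, the step from $\pi_{k-1}(\d)$ to $\pi_k(\d)$ is neutral. If the degrees are equal, it is a return when the special line is $\la b_k\ra$, a departure when the special line is $\la x_k\ra$, and a switch otherwise.
\end{lemma}

\pr The first claim is (\ref{nb}). If the degrees differ, then $\gb_{k-1}=\gb_k$, so the pairings coincide. If they are equal, the orders $\prec_{k-1}$ and $\prec_k$ correspond to the lines $\la b_k\ra$ and $\la x_k\ra$ in $P$. By Lemma~\ref{special}, $b_k$ leads in $\pi_{k-1}(\d)$ exactly when $\la b_k\ra$ is special. If one of the two lines is special, the pairings of positions differ by the transposition, so $b_k$ and $x_k$ keep their partners. If neither is special, the pairings of positions coincide, so the partners are exchanged.\qed

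\section{The proof of Theorem~\ref{main}}

\subs{Existence of normal forms}\label{part1}
By Lemma~\ref{step} and (\ref{nb}), the pairings of any $\d\in\D_{A,B,C}$ form a ruling. By definition this ruling determines the fine class. Conversely, given a ruling $\rho$, put
$$
S_k(\rho)=\{\d\in\N_k:\pi_j(\d)=\pi_j\ \text{for all}\ j\le k\}.
$$
The set $S_0(\rho)$ is the $G_0$-orbit of $\d_{\hat\pi}$. The set $S_K(\rho)$ consists of the completions of the differentials in $\D_{A,B,C}$ with ruling $\rho$.

At a neutral step or a return, Lemma~\ref{step} gives $S_k(\rho)=S_{k-1}(\rho)$. At any other step, a differential $\d\in S_{k-1}(\rho)$ has special line $\la x_k+sb_k\ra$ for some $s\in\E$. Conjugation by $u_k(t)\in G_{k-1}$ preserves $S_{k-1}(\rho)$ and replaces $s$ by $s+t$. It produces a departure for $t=-s$ and a switch for all other~$t$.

Hence the construction of Sec.~\ref{nf} is well defined, and $\delta_k\in S_k(\rho)$. This proves part (1).

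We have also shown that every $G_{k-1}$-orbit in $S_{k-1}(\rho)$ meets $S_k(\rho)$. Let $n_k(\rho)$ be the number of $G_k$-orbits in $S_k(\rho)$. Then
\begin{equation}\label{monotone}
1=n_0(\rho)\le n_1(\rho)\le\dots\le n_K(\rho)\le\infty,
\end{equation}
and $n_K(\rho)$ is the number of exact classes in the fine class of $\d_\rho$.

\subs{Indecomposable summands}
Suppose that a differential splits along a partition $A=A'\sqcup A''$. It has a completion which splits as well, with $\hat h_i$ on the side of $h_i$. Each of its pairings is the union of the pairings of the summands. If $b_k$ and $x_k$ lie on different sides, step $k$ changes the order of neither summand, so it is not a switch. Thus no edge of $\Gamma_\rho$ joins $A'$ to~$A''$.

It remains to show that each $\delta_k$ splits along the components of $\Gamma_\rho$. This is clear for $\delta_0$. Suppose that it holds for $\delta_{k-1}$. If $b_k,x_k$ lie in one component, conjugation by $u_k(t)$ preserves the splitting. If they lie in different components, step $k$ is not a switch of $\rho$. If it is a departure, then $t_k=0$ by the previous paragraph. So in this case $\delta_k=\delta_{k-1}$. Part (2) is proved.

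\subs{Orbits at one step}\label{orbits}
From now on $\E$ is infinite. At a neutral step $G_k=G_{k-1}$, so $n_k(\rho)=n_{k-1}(\rho)$. Consider any other step, and write $b=b_k$, $x=x_k$. Let $\mathcal L$ be the set of lines in $P$ different from $\la b\ra$. The group $G_{k-1}$ acts transitively on $\mathcal L$, and the stabilizer of $\la x\ra$ is $G_k$.

For $\d\in S_{k-1}(\rho)$ let $\gz(\d)$ be the algebra of degree $0$ operators commuting with $\d$. Let $R(\d)$ be the image of $\ga_{k-1}\cap\gz(\d)$ in $\mathrm{End}\,P$. Recall that units and idempotents lift along surjections of finite-dimensional algebras. So the stabilizer of $\d$ in $G_{k-1}$ maps onto the group of units $R(\d)^\times$.

The assignment $g\d g^{-1}\mapsto g^{-1}\la x\ra$ therefore gives a bijection between the $G_k$-orbits in the $G_{k-1}$-orbit of $\d$ and the $R(\d)^\times$-orbits in $\mathcal L$. By (\ref{natural}) and Lemma~\ref{step}, the orbits lying in $S_k(\rho)$ correspond to those in $\mathcal L$ at a return, in $\{\sigma(\d)\}$ at a departure, and in $\mathcal L\setminus\{\sigma(\d)\}$ at a switch.

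The algebra $R(\d)$ is a unital algebra of upper triangular $2\times2$ matrices. There are three possibilities.
\begin{enumerate}
\item[(S)] It consists of scalars. Then every line is fixed.
\item[(D)] It consists of all operators preserving $\la b\ra$ and one line $L\in\mathcal L$. Then the orbits in $\mathcal L$ are $\{L\}$ and its complement.
\item[(T)] It contains a nonzero nilpotent. Then $\mathcal L$ is one orbit.
\end{enumerate}
At a departure or a switch the line $\sigma(\d)\in\mathcal L$ is fixed. So (T) does not occur there, and $L=\sigma(\d)$ in case (D).

Consequently the $G_{k-1}$-orbit of $\d$ meets $S_k(\rho)$ in a single $G_k$-orbit, with two exceptions. A switch or a return of type (S) gives infinitely many orbits. A return of type (D) gives two.

\subs{Returns of type $(\mathrm D)$}
The main point of the proof is that the second exception forces the first one for another ruling.

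\begin{lemma}\label{key}
Suppose that step $k$ of $\rho$ is a return, and $R(\d)$ is of type $(\mathrm D)$ for some $\d\in S_{k-1}(\rho)$. Then there are a ruling $\rho'$ with the same pairings $\pi_0,\pi_k,\pi_{k+1},\dots,\pi_K$ and a differential $\d'\in S_{k-1}(\rho')$, such that step $k$ of $\rho'$ is a switch and $R(\d')$ is of type $(\mathrm S)$.
\end{lemma}

\pr After conjugating by some $u_k(t)$ we may assume that $R(\d)$ is the diagonal algebra in the basis $b,x$. Write $\gz=\gz(\d)$. Choose an idempotent $e\in\ga_{k-1}\cap\gz$ which acts on $P$ by $x\mapsto x$, $b\mapsto0$. Put $e'=1-e$.

Consider the nondegenerate form $\str(gg')$ on operators of degree $0$, where $\str$ is the alternating sum of the traces on the graded pieces. We have $\gb_j^\perp=\gn_j$. For operators $g$ of degree $0$ and $h$ of degree $1$,
$$
\str\bigl((\d g-g\d)h\bigr)=-\str\bigl(g(\d h+h\d)\bigr).
$$
Hence $\gz^\perp$ consists of the operators $\d h+h\d$. In particular $\gz^\perp\subset\gz$.

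Let $f$ send $b$ to $x$ and the other basis elements to zero. Then $\str(fg)=\pm\la gx,b\ra$. This vanishes for $g\in\gb_0\cap\gb_{k-1}\cap\gz$, because $R(\d)$ is diagonal. Therefore
$$
f=\alpha+\beta+\zeta,\qquad \alpha\in\gn_0,\quad\beta\in\gn_{k-1},\quad\zeta\in\gz.
$$
Put $\eta=e(f-\beta)e'$. Since $e'e=0$, we have $\eta^2=0$ and
\begin{equation}\label{factor}
1+\eta=(1+e\alpha e')(1+e\zeta e').
\end{equation}
Define $\d'=(1+\eta)\d(1-\eta)$.

The first factor in (\ref{factor}) lies in $G_0$, and the second commutes with $\d$. So $\d'$ is an $M$-differential for $\prec_0$ with pairing $\pi_0$. On the other hand, $\eta$ preserves the partial flag and acts on $P$ by $b\mapsto x$, $x\mapsto0$. So $1+\eta\in\gb_k$. Since $\d\in S_{k-1}(\rho)=S_k(\rho)$, it follows that $\d'$ is an $M$-differential for $\prec_k$ with pairing $\pi_k$. Thus $\d'\in\N_k$, and
$$
\rho'=(\pi_0(\d'),\dots,\pi_k(\d'),\pi_{k+1},\dots,\pi_K)
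$$
is a ruling. By (\ref{natural}), $\sigma(\d')=(1+\eta)\la b\ra=\la b+x\ra$. Hence step $k$ of $\rho'$ is a switch.

Finally, let $g\in\ga_{k-1}$ commute with $\d'$. From $e'\eta=\eta e=0$ we get $e'\d'=\d e'$ and $\d'e=e\d$. Therefore
$$
\d\,e'ge=e'\d'ge=e'g\d'e=e'ge\,\d.
$$
So $e'ge\in\ga_{k-1}\cap\gz$, and $e'ge$ is diagonal on $P$. It follows that $\la gx,b\ra=\la e'ge\,x,b\ra=0$. Thus $R(\d')$ consists of diagonal matrices. Its units also preserve the third line $\la b+x\ra$, so it consists of scalars.\qed

\subs{End of proof}
Clearly (b) implies (a). To treat (c), note that $\delta_K\in S_k(\rho)$ for all $k$. The difference $z_{k-1}(\rho)-z_k(\rho)$ is $0$ at a neutral step. At any other step it is $0$ if $R(\delta_K)$ preserves $\la x_k\ra$, and $1$ otherwise. In particular it is $0$ at a departure. So (c) says that this difference is $1$ at every switch and every return.

Suppose that (b) holds. By (\ref{monotone}), all $n_k(\rho)$ equal $1$. By Sec.~\ref{orbits}, $R(\delta_K)$ is of type (T) at each return, and of type (D) with $L\ne\la x_k\ra$ at each switch. Hence (c) holds.

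Suppose that (b) fails. Take the smallest $k$ such that $n_k(\rho)>1$ for some ruling $\rho$ of $\mathcal X$. Then one of the two exceptions of Sec.~\ref{orbits} occurs at step~$k$. The ruling $\rho'$ of Lemma~\ref{key} again belongs to $\mathcal X$. Replacing $\rho$ by $\rho'$ if necessary, we may assume that step $k$ is a switch or a return of type (S). Then $n_k(\rho)=\infty$, and (a) fails by (\ref{monotone}). By the choice of $k$, the set $S_{k-1}(\rho)$ is a single orbit. So $R(\delta_K)$ is also of type (S) at this step, and (c) fails. Theorem~\ref{main} is proved.\qed

\section{The proof of Theorem~\ref{universal}}

Let $\mathcal K$ be the $\Lambda$-module of functions of $q$ spanned by the counting functions allowed in Theorem~\ref{universal}. We show in turn that $\mathcal K$ contains the numbers of orbits on chains of flags, the numbers of planar configurations of points and lines, and the numbers of arbitrary configurations.

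\subs{Chains of flags}
Recall that the relative position of two full flags in $\E^n$ is a permutation of $n$ letters.

\begin{lemma}\label{flags}
For any permutations $w_1,\dots,w_r$ of $n$ letters there are a triple as in Theorem~\ref{universal} and a pairing with the following property. Over every field, the exact classes in the corresponding weak class are in bijection with the $GL_n(\E)$-orbits of tuples of full flags $(F^0,\dots,F^r)$ in which $F^{i-1}$ and $F^i$ have relative position $w_i$.
\end{lemma}

\pr Adding identity permutations, we may assume that $r=2m+1$ with $m\ge1$. Let $A$ consist of consecutive intervals
$$
I_0\prec I_1\prec\dots\prec I_m\prec I'_m\prec\dots\prec I'_1\prec I'_0.
$$
Each interval contains $n$ elements of $B$, of degree $0$ in $I_j$ and of degree $1$ in $I'_j$. In all intervals except $I_0$ and $I'_m$ these elements belong to $C$, and each of them is followed by its $c_+$, of degree greater by one. There are no other elements. We pair $B\cap I'_j$ with $B\cap I_j$ for $0\le j\le m$, and $I'_{j-1}\setminus B$ with $I_j\setminus B$ for $1\le j\le m$. These $2m+1$ bijections can be chosen arbitrarily.

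A differential lies in this weak class if and only if the differentials induced on $\E(B)$ and on $\E(A)/\E(B)$ have the prescribed pairings. The first of them identifies the two graded pieces of $\E(B)$. We get one space $Y$ with a lower and an upper full flag, whose relative position is the pairing. In the same way the quotient gives a space $X$ with two flags. Since $\d^2=0$, the two remaining components of $\d$ are $\phi$ and $-\phi$ for a single map $\phi\colon X\to Y$.

In degree $1$ all elements of $A\setminus B$ precede those of $B$. So $\AutT(A,B)$ is the product of the stabilizers of the four flags. The exact classes are thus the isomorphism classes of the data $(X,Y,\phi)$ with their flags.

Intersect the terms of the lower and upper flags at the ends of paired intervals. This gives canonical decompositions $Y=Y_0\oplus\dots\oplus Y_m$ and $X=X_1\oplus\dots\oplus X_m$. The lower flags run through the summands in increasing order, and the upper flags in decreasing order. Each summand has dimension $n$ and carries a lower and an upper flag, in the relative position given by the chosen bijection.

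The condition $\d\in\D_{A,B,C}$ now means the following. First,
$$
\phi(X_j)\subset(Y_0\oplus\dots\oplus Y_j)\cap(Y_{j-1}\oplus\dots\oplus Y_m)=Y_{j-1}\oplus Y_j.
$$
Second, the component $X_j\to Y_j$ is an isomorphism matching the lower flags, and the component $X_j\to Y_{j-1}$ is an isomorphism matching the upper flags. The isomorphisms
$$
Y_0\leftarrow X_1\to Y_1\leftarrow X_2\to\dots\to Y_m
$$
identify all summands. What remains is one $n$-dimensional space with $2m+2$ flags in prescribed consecutive relative positions.\qed

\subs{Burnside's lemma}
For $g\in GL_n(\F_q)$ consider matrices whose rows and columns are indexed by the $g$-invariant full flags. Let $T_w(g)$ have entry $1$ at the pairs in relative position $w$, and $0$ elsewhere. Call a family of matrices $a(g)$ \emph{admissible} if it is a fixed noncommutative polynomial in the $T_w(g)$ with coefficients in $\Lambda$.

Write $\Sigma$ for the sum of all entries of a matrix. By Burnside's lemma, the number of orbits in Lemma~\ref{flags} is
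$$
\frac1{\#GL_n(\F_q)}\sum_g\Sigma\bigl(T_{w_1}(g)\cdots T_{w_r}(g)\bigr).
$$
Hence
\begin{equation}\label{burnside}
\sum_g\Sigma\bigl(a(g)\bigr)\in\mathcal K\quad\text{for every admissible }a.
\end{equation}

Suppose that an admissible $a$ is always diagonalizable, with eigenvalues in a fixed finite list $\lambda_0,\lambda_1,\ldots\in\Lambda$, and that $\lambda_0(q)\ne\lambda_i(q)$ for all $i>0$ and all prime powers $q$. Then the spectral projector $\prod_{i>0}(a-\lambda_i)/(\lambda_0-\lambda_i)$ is admissible. We will use this three times.

\subs{Tables of flags}
A full flag in $\F_q^3$ is a pair $(p,l)$ of an incident point and line of the projective plane. There are $\varphi=(q+1)(q^2+q+1)$ such flags. We write $[\,\cdot\,]$ for the indicator of a condition.

Consider a rectangular table with a flag in each cell. For each pair of vertical neighbours prescribe a set of allowed relative positions. To each pair of horizontal neighbours, with $(p,l)$ on the left and $(p',l')$ on the right, assign a weight $\mu+\nu[p'\in l]$, where $\mu,\nu\in\Lambda$ may depend on the pair of cells. The \emph{table sum} is the sum, over all allowed fillings, of the product of the weights.

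\begin{lemma}\label{table}
Every table sum belongs to $\mathcal K$.
\end{lemma}

\pr Let the table have $d$ columns; we may assume $d\ge2$. Take $n=3d$. The terms $V_{3j}$ of a full flag form its \emph{coarse flag}. Put $W_j=V_{3j}/V_{3j-3}$. A full flag is a coarse flag together with a flag $(p_j,l_j)$ in each $W_j$.

For $1\le j<d$ let $s$ be the transposition $(3j,3j+1)$. The matrix $1+T_s$ is block diagonal, and all entries in its blocks are $1$. The size of a block is the number of $g$-invariant lines in $V_{3j+1}/V_{3j-1}$, which is $1$, $2$ or $q+1$. So the projector $E_j$ for the eigenvalue $1$ is admissible. It is the diagonal matrix indicating that $g$ acts on $V_{3j+1}/V_{3j-1}$ as a Jordan block of size two.

Let $J$ be the sum of the $T_w$ over the permutations $w$ preserving each of the $d$ consecutive triples of letters. It also consists of blocks of ones, indexed by coarse flags. The size of a block is the product over $j$ of the numbers of invariant flags in $W_j$. Each of these is one of
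$$
1,\quad 3,\quad 6,\quad 2q+1,\quad 3q+3,\quad\varphi.
$$
The strictly largest value $\varphi$ occurs exactly when $g$ is scalar on $W_j$. So the projector $\Pi_0$ for the eigenvalue $\varphi^d$ is admissible. It averages over the refinements of a coarse flag if $g$ is scalar on all $W_j$, and vanishes on the other blocks.

On a block of the first kind $\Pi_0E_j\Pi_0=\varepsilon_j\Pi_0$, where $\varepsilon_j$ is the proportion of refinements indicated by $E_j$. If the scalars on $W_j$ and $W_{j+1}$ differ, then $\varepsilon_j=0$. If both equal $\lambda$, then $g-\lambda$ induces a map $\tau_j\colon W_{j+1}\to W_j$, and $E_j$ indicates that $\tau_jp_{j+1}\not\subset l_j$. Hence
$$
\varepsilon_j=\frac{q^3-q^{3-\mathop{\rm rk}\tau_j}}{q^3-1}\cdot\frac{q^2}{q^2+q+1}.
$$
This is strictly increasing in the rank. Let $\Pi$ be the product over $j$ of the spectral projectors of $\Pi_0E_j\Pi_0$ for the value corresponding to rank $3$. It is admissible.

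Call a pair of $g$ and an invariant coarse flag \emph{good} if $g$ acts by the same scalar on all $W_j$ and all $\tau_j$ are invertible. Thus $\Pi$ averages over refinements for good pairs and vanishes on all other blocks. The number $\gamma$ of good pairs is the number of coarse flags multiplied by
$$
(q-1)\,\bigl(\#GL_3(\F_q)\bigr)^{d-1}q^{9\binom{d-1}2}.
$$
It is a unit of $\Lambda$.

For a good pair, identify all $W_j$ by means of the $\tau_j$. The refinements become the fillings of one row of the table, and $1-E_j$ becomes the diagonal matrix $[p_{j+1}\in l_j]$. So the weights in a row are given by an admissible diagonal matrix. The conditions between two consecutive rows are given by a sum of some of the $T_w$ occurring in $J$. Let $a$ be the product of these matrices, taken in the order of the rows. It preserves the coarse flag, and $\sum_g\Sigma(\Pi a\Pi)$ is $\gamma$ times the table sum. It remains to apply (\ref{burnside}).\qed

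\subs{Planar configurations}
A \emph{diagram} is a finite graph $\Delta$ in which each vertex is marked ``point'' or ``line''. Let $\hom(\Delta)$ be the number of ways to assign points and lines of the projective plane over $\F_q$ to the vertices, so that adjacent vertices of different kinds are incident and adjacent vertices of the same kind are equal. We speak accordingly of \emph{incidence edges} and \emph{equality edges}.

\begin{lemma}\label{planar}
If $\Delta$ is planar, then $\hom(\Delta)\in\mathcal K$.
\end{lemma}

\pr Thicken each vertex together with its half-edges, and approximate the picture on a fine square grid. We get disjoint connected sets of cells, one for each vertex. We may arrange that every edge is represented by two vertical neighbours from the corresponding sets.

In a cell belonging to a point vertex we call $p$ the value and $l$ the auxiliary variable. In a cell belonging to a line vertex the roles are reversed. Equality or incidence of the values of vertical neighbours is a condition on their relative position. We impose the condition of each edge on its two cells, and impose equality on vertical neighbours inside each set.

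To horizontal neighbours $(p,l)$, $(p',l')$ inside one set we assign the weight
$$
\frac{(q+1)[p'\in l]-1}{q},
$$
and to all others the weight $1$. The average of this weight over the lines $l\ni p$ is $[p=p']$. Its average over the points $p'\in l'$ is $[l=l']$. Each such weight involves exactly one auxiliary variable, and this variable occurs nowhere else. So the table sum equals $(q+1)^i\varphi^j\hom(\Delta)$, where $i$ and $j$ are the numbers of used and unused cells. Now apply Lemma~\ref{table}.\qed

\subs{Elimination of crossings}\label{uncross}
Consider a diagram drawn without crossings in a disc, with four vertices $p,l,p',l'$ on the boundary in this cyclic order. Counting the assignments with given boundary values, we get a function of two points $p,p'$ and two lines $l,l'$. Call the $\Lambda$-linear combinations of such functions \emph{planar}.

For example, $1$, $[p=p']$ and $[l=l']$ are planar. A planar function remains planar when multiplied by any of the four indicators $[p\in l]$, $[p'\in l]$, $[p'\in l']$, $[p\in l']$, since the new edge can be drawn along the boundary.

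\begin{lemma}\label{crossing}
The functions $Z_0=[p=p'][l=l'][p\in l]$ and $Z=[p=p'][l=l']$ are planar.
\end{lemma}

\pr If all four incidences hold, then $p=p'$ or $l=l'$. So $Z_0$ is the product of the four indicators and $[p=p']+[l=l']-1$, and it is planar. In constructing planar functions we may therefore let an equality edge of points cross an equality edge of lines, at the price of requiring this point to lie on this line.

Let $\chi$ be the number of incident pairs of a point $y\in l\cap l'$ and a line $m$ through $p$ and $p'$. It is planar: an equality edge carrying $y$ runs between $l$ and $l'$ and crosses an equality edge carrying $m$, which runs between $p$ and $p'$.

Let $\kappa$ be the number of quadruples $(m,y,m',y')$ of two lines and two points with
$$
p\in m,\quad y\in l,\quad p'\in m',\quad y'\in l',\quad y,y'\in m\cap m'.
$$
The product $\kappa\chi$ is planar as well. To see this, put $\chi$ in a smaller disc and join it to the boundary by four radial equality edges. Surround it by a cycle of four equality edges carrying $m,y,m',y'$, with consecutive ones joined by incidence edges. Let these four edges cross the radial edges of $p,l,p',l'$ respectively. The conditions imposed by the cycle and its crossings are exactly those defining~$\kappa$.

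Suppose now that neither $p$ nor $p'$ lies on $l$ or $l'$. Then $\kappa$ is the number of points $y\in l$ whose projections to $l'$ from $p$ and from $p'$ coincide. There are three cases.
\begin{enumerate}
\item If $p=p'$ and $l=l'$, then $\kappa=\chi=q+1$.
\item If exactly one of these equalities holds, then $\kappa=q+1$ and $\chi=1$.
\item If neither holds, the only such points $y$ are $l\cap l'$ and the intersection of $l$ with the line $pp'$. If they coincide, then $\kappa=1$. Otherwise $\chi=0$.
\end{enumerate}
In all three cases
$$
(\kappa-1)\chi-q[p=p']-q[l=l']=(q^2-q)[p=p'][l=l'].
$$
Multiply the left-hand side by the four indicators of non-incidence and divide by $q^2-q$. We obtain a planar function equal to $Z-Z_0$.\qed

\begin{corollary}\label{all}
$\hom(\Delta)\in\mathcal K$ for every diagram $\Delta$.
\end{corollary}

\pr Contract the equality edges. Draw the point vertices as horizontal segments and the line vertices as vertical segments, so that each horizontal segment crosses each vertical one. Regard the segments as chains of equality edges. Replace a crossing by $Z_0$ if the two vertices are adjacent, and by $Z$ otherwise. This expresses $\hom(\Delta)$ as a $\Lambda$-linear combination of counts of planar diagrams, and Lemma~\ref{planar} applies.\qed

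\subs{End of proof}
Since $[p\notin l]=1-[p\in l]$, Corollary~\ref{all} remains true if non-incidences are also prescribed. We finish with the classical von Staudt constructions.

Start with the four points and six lines of a complete quadrangle, with all their incidences and non-incidences. There are $\#PGL_3(\F_q)$ choices. Each choice fixes affine coordinates, in which the four points are the origin, the infinite points of the axes and $(1,1)$. Represent each unknown $x$ by a point $(x,0)$ on the first axis and off the line at infinity.

Given $(x,0)$ and $(y,0)$, construct $(y,1)$ and $(0,y)$ by drawing parallels. Through these two points draw the parallels to the line joining $(0,1)$ and $(x,0)$. They meet the first axis at $(x+y,0)$ and $(xy,0)$. For all values of $x$ and $y$, each step joins two distinct points or intersects two distinct lines. So every new vertex is uniquely determined by its two incidences.

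Write each equation of the system as an equality of two polynomials with nonnegative coefficients. Construct both sides and join them by an equality edge. The number of resulting configurations belongs to $\mathcal K$. It equals the number of solutions of the system multiplied by $\#PGL_3(\F_q)$, which is a unit of $\Lambda$. Theorem~\ref{universal} is proved.\qed

\end{document}
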